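\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\title{The Height of an Epidemic Peak:\\ Sharp Bound and Comparison Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the highest peak that a Kermack--McKendrick epidemic can reach
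when its reproduction number $R_0$ and initial growth rate $r$ are given. For
any number of groups with reciprocal contacts and any generation time
distributions, the incidence never exceeds $r\Lambda(R_0)$, where $\Lambda$ is
explicit. Equality holds exactly when all groups behave alike and the
generation time is deterministic. The proof applies Jensen's inequality along
the transmission chain of a case sampled at the peak. We also prove that the
peak is lowered when a log-concave infectivity profile is replaced by a more
dispersed one, provided the growth rate does not increase. It follows that peak
prevalence in the multistage SIR model is strictly increasing in the number of
stages for every $R_0>1$, as had been observed numerically, and that a constant
infectious period gives the highest peak among all periods with the same mean.
\end{abstract}

\tableofcontents

\section{Introduction}

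\subsection{A general model for a single outbreak}

This article studies the height of the epidemic peak in the age-of-infection
model of Kermack and McKendrick \cite{KM}. We first describe the multigroup
form of this model.

The population is divided into $m$ groups, and group $i$ makes up a fraction
$\pi_i>0$ of it. Within group $i$ we write $S_i(t)$ for the proportion of
susceptibles, $b_i(t)$ for the incidence and $F_i(t)$ for the force of
infection. Transmission from group $j$ to group $i$, as a function of the age of
infection, is described by a finite measure $\tau_{ij}$ on $(0,\infty)$, called
a \emph{kernel}. With the notation $(f*\tau)(t)=\int f(t-a)\,\tau(\dd a)$, the
model is
\begin{equation}\label{eq:km}
 b_i=S_iF_i,\qquad F_i=\sum_j b_j*\tau_{ij},\qquad
 S_i(t)=1-\int_{-\infty}^t b_i(s)\,\dd s .
\end{equation}
It contains the SIR and SEIR models with arbitrary stage durations. Kernels may
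have atoms, so it also contains their discrete-time versions.

Let $M(s)$ be the matrix with entries $\int e^{-sa}\tau_{ij}(\dd a)$. The
\emph{reproduction number} $R_0$ is the spectral radius of $M=M(0)$. We assume
that there are a \emph{growth rate} $r>0$ and a vector $\varphi$ with positive
entries such that
\begin{equation}\label{eq:malthus}
 M(r)\varphi=\varphi .
\end{equation}
This implies $R_0>1$. By the Perron--Frobenius theorem, it holds whenever
$R_0>1$ and $M$ is irreducible. The \emph{outbreak} is the continuous positive
solution of \eqref{eq:km} on $\RR$ such that $e^{-rt}b_i(t)\to r\varphi_i$ as
$t\to-\infty$. It exists and is unique (Proposition~\ref{prop:tree}), and
rescaling $\varphi$ only translates it in time. It describes an epidemic started
from a vanishing fraction of the population. The overall incidence is
\[
 \bar b(t)=\sum_i\pi_i b_i(t).
\]

The final size of the outbreak depends on the kernels only through $M$, whereas
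the peak depends on their shapes. Two questions about this dependence have been
explored by simulation.
\begin{itemize}
\item[(i)] Models fitted to the same $R_0$ and $r$ can predict different peaks.
 Diekmann, Othmer, Planqu\'e and Bootsma \cite{DOPB} found that compartmental
 models systematically give lower peaks than models with fixed stage durations.
 How high can the peak be, given these two numbers?
\item[(ii)] Splitting the infectious period into more stages, with its mean held
 fixed, appears to raise the peak prevalence \cite{SBK}; see also
 \cite{Lloyd,WRK}. Is this always so?
\end{itemize}
We answer both. The monotonicity of the model does not settle them, because it
orders cumulative numbers of cases and says nothing about their derivatives.

\subsection{The worst case for given $R_0$ and $r$}

Contacts are called \emph{reciprocal} if
\[
 \pi_iM_{ij}=\pi_jM_{ji}\qquad\text{for all }i,j.
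\]
This is the usual symmetry of contact matrices, and it is automatic for one
group. It involves only the masses of the kernels, so the generation time
distribution may depend on the pair of groups in any way. For $R>1$ define
\begin{equation}\label{eq:Lambda}
 \Lambda(R)=\sup\ (1-e^{-x_0})\prod_{k\ge0}\frac{x_k}{e^{x_k}-1},
\end{equation}
where the supremum is over positive sequences with $x_k=R(1-e^{-x_{k+1}})$ for
all $k\ge0$. Such a sequence is determined by $x_0$, so this is a maximization
in one variable.

\begin{theorem}[Highest possible peak]\label{thm:bound}
If contacts are reciprocal, then
\[
 \bar b(t)\le r\,\Lambda(R_0)\qquad\text{for all }t\in\RR .
\]
Equality holds at some time if and only if $\tau_{ij}=M_{ij}\delta_{a_*}$ for a
single $a_*>0$, all rows of $M$ have the same sum, and $\varphi$ is constant.
For every $R_0>1$ and $r>0$, the bound is also approached by one-group models
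whose kernel has a density.
\end{theorem}

The condition on $\varphi$ follows from the other two when $M$ is irreducible.
As a numerical illustration, $\Lambda(2)\approx0.224$, while the Markovian SIR
model with $R_0=2$ has peak incidence about $0.175\,r$. Thus at $R_0=2$, no
choice of stage durations or of reciprocal mixing can raise the SIR prediction
by more than about $28\%$, once the growth rate has been fitted.

\begin{remark}
Without reciprocity the bound holds with $R_0$ replaced by
$\sup_{n\ge1}(\pi\cdot M^n\mathbf1)^{1/n}$, see Theorem~\ref{thm:general}. Some
change is necessary. Over all models with given $R_0$ and $r$, the supremum of
the peak is $r/e$, which exceeds $r\Lambda(R_0)$ (Remark~\ref{rem:nonrec}).
\end{remark}

\subsection{Comparison of infectivity profiles}

For the second question we take one group and kernels with densities. We write
$\tau$ for both the kernel and its density, and $K(a)=\tau((0,a])$, with $K=0$
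on $(-\infty,0]$.

\begin{definition}\label{def:order}
Let $H$ and $\tilde H$ be nondecreasing functions on $\RR$ that vanish at
$-\infty$. We write $\tilde H\preceq H$ if $\tilde H=H\circ\theta$ for some
nondecreasing $1$-Lipschitz map $\theta\colon\RR\to\RR$.
\end{definition}

In words, $\tilde H$ is $H$ read on a slower clock. The relation is transitive.
For distribution functions it says that $\tilde H$ is larger than $H$ in the
dispersive order. Quantities attached to a second kernel $\tilde\tau$ will carry
a tilde.

\begin{theorem}[Comparison principle]\label{thm:compare}
Suppose that $\tau$ is log-concave, that $\tilde K\preceq K$ and that
$0<\tilde r\le r$. Then
\[
 \max\tilde b\le\max b\qquad\text{and}\qquad\max\tilde F\le\max F .
\]
\end{theorem}

No shape condition is placed on $\tilde\tau$. To apply the theorem, suppose that
an infected individual goes through a latent period $V_0\ge0$ and then transmits
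at rate $R_0$ during an infectious period $V>0$. The two periods may be
dependent, and time is scaled so that $\EE V=1$. Then
\[
 \tau(a)=R_0\,\PP(V_0\le a<V_0+V),
\]
and the \emph{prevalence}, the fraction of the population that is infectious, is
$F/R_0$.

\begin{corollary}[Peak prevalence]\label{cor:prev}
Fix $R_0>1$.
\begin{enumerate}
\item[(a)] If $V_0=0$ and $V$ has a gamma law of shape $k\ge1$, the peak
 prevalence is strictly increasing in $k$.
\item[(b)] Among all laws of $(V_0,V)$, the peak prevalence is largest for
 $V_0=0$ and $V=1$.
\item[(c)] If $V_0=0$ and the survival function of $V$ is log-concave, the peak
 prevalence is at least $1-(1+\log R_0)/R_0$, its value for exponential $V$.
\end{enumerate}
\end{corollary}

For integer $k$, the model in (a) is the SIR model with $k$ infectious stages.

\begin{remark}
Theorem~\ref{thm:compare} also gives a rigorous form of the comparison in
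\cite{DOPB}. Let $\tau=\beta\mathbf1_{[a_1,a_2]}$, which corresponds to fixed
latent and infectious periods. Any kernel $\tilde\tau\le\beta$ with the same
$R_0$ satisfies $\tilde K=K\circ(a_1+\tilde K/\beta)$, hence
$\tilde K\preceq K$. If it also has the same growth rate, its peak incidence is
at most that of $\tau$.
\end{remark}

\subsection{A genealogical view of the peak}

The proof of Theorem~\ref{thm:bound} looks backward from the peak. Sample a case
at time $t$ and follow its chain of infectors. Two exact identities hold along
this chain. The first says that, because the population has a limited number of
transmission chains, a high incidence at time $t$ requires a high force of
infection at the ancestors. The second says that the depletion of susceptibles
met by earlier ancestors slows the growth of this force. Slow growth up to a
high level means that many susceptibles have already been lost, which feeds back
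into both identities.

After taking logarithms and expectations, the groups and the kernels disappear.
What remains is a monotone system of inequalities that involves only $R_0$, $r$
and $\bar b(t)$. We show that it has no finite solution when
$\bar b(t)>r\Lambda(R_0)$.

Theorem~\ref{thm:compare} is proved by induction on the number of generations in
the tree of potential infectors. The induction requires log-concave incidence
curves. We obtain them by freezing the force of infection once it has peaked.

\subsection{Relation to the literature}

\paragraph{Formulas and approximations for the peak.}
Feng \cite{Feng} computed the peak of a weighted sum of the infected
compartments in multistage models, and Earn and Parsons \cite{EP} extended this
to arbitrary kernels. The weighted sum is in general neither the incidence nor
the prevalence. For these, Fowler and Hollingsworth \cite{FH} obtained
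asymptotics for $R_0$ close to $1$ and for large $R_0$. More recently, Tverskoi,
Gothard and Rempala \cite{TGR} derived approximations and error bounds in the
limit of many stages, and Maier \cite{Maier} gave second-order approximations
for general compartments under homogeneous mixing. Our results are exact
inequalities, valid for every $R_0>1$.

\paragraph{Comparison results.}
Wilkinson and Sharkey \cite{WS} proved, for a wide class of models, that a less
variable infectious period increases the probability of having been infected by
a given time. This orders the cumulative curves but not the peaks. Dolbeault and
Turinici \cite{DT} compared the peak of a particular multigroup SEIR model with
that of its homogeneous counterpart. We know of no earlier sharp bound that is
uniform over kernels and contact structures, and of no earlier proof of
Corollary~\ref{cor:prev}(a).

\paragraph{Genealogies and stochastic orders.}
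Solutions on the whole time line go back to Diekmann \cite{Diekmann}. Barbour
and Reinert \cite{BR} obtained them as limits of stochastic epidemics and
represented them through a backward branching process. Duchamps, Foutel-Rodier
and Schertzer \cite{DFS} described the tree of potential infectors and
identified the law of the transmission chain leading to a focal case. The chain
of Section~\ref{sec:chain} is the multigroup version of theirs.
Lemma~\ref{lem:conv} is a variant of the theorem of Lewis and Thompson \cite{LT}
that convolution with a log-concave density preserves the dispersive order. Its
proof rests on the monotonicity property of Efron \cite{Efron}.

\subsection{Further discussion}

\paragraph{Initial conditions.}
All our statements concern the deterministic model in the limit of a small seed.
By Remark~\ref{rem:seed}, the strict inequality between two given shapes in
Corollary~\ref{cor:prev}(a) persists for a sufficiently small positive seed. We
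make no claim for large seeds.

\paragraph{Heterogeneity at a fixed generation time distribution.}
Theorem~\ref{thm:bound} maximizes over contact structures and kernels together.
One may also fix a generation time distribution common to all groups, and ask
whether homogeneous mixing is then the worst case. The simulations in
\cite{Maier} point in this direction. We do not settle this question.

\subsection{Outline}

Section~\ref{sec:tree} constructs the outbreak from a Poisson tree.
Section~\ref{sec:chain} studies the transmission chain and proves
Theorem~\ref{thm:bound}. Theorem~\ref{thm:compare} is proved in
Section~\ref{sec:compare}, and Corollary~\ref{cor:prev} in
Section~\ref{sec:prev}.

\section{The outbreak and its Poisson tree}\label{sec:tree}

Set $B_i=1-S_i$ and $y_i(t)=\int_{-\infty}^tF_i(s)\,\dd s$. Integrating
\eqref{eq:km} gives
\begin{equation}\label{eq:int}
 B_i=1-e^{-y_i},\qquad y_i=\sum_jB_j*\tau_{ij}.
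\end{equation}
Since the kernels have no mass at $0$, \eqref{eq:malthus} provides a constant
$\kappa<1$ with
\begin{equation}\label{eq:kappa}
 M(2r)\varphi\le\kappa\varphi .
\end{equation}

Consider a random tree in which each vertex of type $i$ has children of type
$j$, attached by edges whose lengths form a Poisson process of intensity
$\tau_{ij}$. All these processes are independent. The children of a vertex
represent its potential infectors. Start from a root of type $i$, let $a(v)$ be
the distance from $v$ to the root, and put
\[
 W_i^{(n)}=\sum_{v\text{ in generation }n}\varphi_{\mathrm{type}(v)}e^{-ra(v)},
 \qquad y_i^{(n)}(t)=-\log\EE\exp\big(-W_i^{(n)}e^{rt}\big).
\]
The Laplace functional of a Poisson process yields
\begin{equation}\label{eq:iter}
 y_i^{(0)}(t)=\varphi_ie^{rt},\qquad
 y_i^{(n+1)}=\sum_j\big(1-e^{-y_j^{(n)}}\big)*\tau_{ij}.
\end{equation}
The next result is essentially known \cite{Diekmann,BR}. We prove it in the form
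that we need.

\begin{proposition}\label{prop:tree}
The sequence $W_i^{(n)}$ converges in $L^2$ to a variable $W_i$ of mean
$\varphi_i$. The outbreak exists, $y_i^{(n)}\to y_i$ pointwise, and
\begin{equation}\label{eq:dual}
 S_i(t)=\EE\exp(-W_ie^{rt}),\qquad
 b_i(t)=r\,\EE\big[W_ie^{rt}\exp(-W_ie^{rt})\big].
\end{equation}
Any continuous solution of \eqref{eq:int} on a half-line $(-\infty,t_0]$ with
$e^{-rt}B_i(t)\to\varphi_i$ as $t\to-\infty$ agrees with the outbreak there.
\end{proposition}

\begin{proof}
By \eqref{eq:malthus}, $W_i^{(n)}$ is a martingale. The variance of
$W_i^{(n+1)}-W_i^{(n)}$ is $\sum_j(M(2r)^{n+1})_{ij}\varphi_j^2$, which is at
most $\kappa^{n+1}\varphi_i\max_j\varphi_j$. This gives the $L^2$ convergence.
Letting $n\to\infty$ in \eqref{eq:iter} shows that \eqref{eq:dual} defines a
solution of \eqref{eq:int}. Differentiating gives \eqref{eq:km}, and the
asymptotics at $-\infty$ follow from $\EE W_i=\varphi_i$.

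Let $B'$ be another solution as in the statement, and set
\[
 \eta(t)=\max_i\sup_{s\le t}\ e^{-rs}|B_i(s)-B'_i(s)|/\varphi_i .
\]
This function is bounded on $(-\infty,t_0]$ and tends to $0$ at $-\infty$.
Write $\tau^{*n}$ for the $n$-th matrix convolution power. Iterating
$|B_i-B'_i|\le\sum_j|B_j-B_j'|*\tau_{ij}$ gives
\[
 \frac{e^{-rt}|B_i(t)-B_i'(t)|}{\varphi_i}\le\int\eta(t-a)\,\mu_n(\dd a),
 \qquad
 \mu_n(\dd a)=\sum_j\frac{\varphi_j}{\varphi_i}e^{-ra}\tau^{*n}_{ij}(\dd a).
\]
Each $\mu_n$ is a probability measure, and $\mu_n([0,L])\le e^{rL}\kappa^n$ by
\eqref{eq:kappa}. The right-hand side therefore tends to $0$.
\end{proof}

We record some consequences of \eqref{eq:dual}. The function $b_i$ is at most
$r/e$ and tends to $0$ at $\pm\infty$, so its maximum is attained. The function
$e^{-rt}b_i(t)$ is strictly decreasing. Finally, $e^{-rt}F_i(t)$ is continuous
and positive, and tends to $r\varphi_i$ at $-\infty$.

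\begin{remark}[Small seeds]\label{rem:seed}
Take one group and a kernel with a density, and infect a fraction $\varepsilon$
of the population at time $0$. The fraction infected by time $t$ is
$B_\varepsilon(t)=1-\EE(1-\varepsilon)^{N_t}$, where $N_t$ counts the vertices
within distance $t$ of the root. By Nerman's theorem \cite{Nerman},
$e^{-rt}N_t$ converges in $L^1$ to a variable $W'$ of positive mean. Hence
$B_\varepsilon(t-r^{-1}\log\varepsilon)$ tends to $1-\EE\exp(-W'e^{rt})$. This
limit solves \eqref{eq:int}, so it is a translate of $B$. The convergence is
uniform, because the functions are monotone and the final sizes converge. The
prevalence $\EE[B_\varepsilon(t-V_0)-B_\varepsilon(t-V_0-V)]$ then converges
uniformly after the same translation, and its maximum converges too.
\end{remark}

\section{The transmission chain and the sharp bound}\label{sec:chain}

The inequality in Theorem~\ref{thm:bound} is a special case of the following
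result.

\begin{theorem}\label{thm:general}
Let $R>1$ be such that $\pi\cdot M^n\mathbf1\le R^n$ for all $n\ge1$. Then
$\bar b(t)\le r\Lambda(R)$ for all $t$.
\end{theorem}

Indeed, reciprocity makes $M$ self-adjoint on $\ell^2(\pi)$. Its norm is then
$R_0$, and $\mathbf1$ is a unit vector, so that
$\pi\cdot M^n\mathbf1\le R_0^n$.

\subsection{Two identities along the chain}

Fix $t\in\RR$. We define a Markov chain $(X_k,T_k)_{k\ge0}$, to be read as the
group and the infection time of the $k$-th ancestor of a case sampled at time
$t$. Let $T_0=t$ and $\PP(X_0=i)=\pi_ib_i(t)/\bar b(t)$. From the state $(i,s)$
the chain moves to $(j,s-a)$ with probability
\[
 \frac{b_j(s-a)\,\tau_{ij}(\dd a)}{F_i(s)} .
\]
We record the exposure of each ancestor before its infection by setting
\[
 \Phi_k(\sigma)=F_{X_k}(T_k-\sigma),\qquad
 D_k(\sigma)=\int_0^\sigma\Phi_k(u)\,\dd u,\qquad\sigma\ge0 .
\]
Note that $D_k(\infty)=y_{X_k}(T_k)$ is at most the largest row sum of $M$.

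\begin{lemma}\label{lem:identities}
For all $k\ge0$ and $\sigma\ge0$,
\begin{align}
 \EE\bigg[\frac{\exp\big(\sum_{j\le k}D_j(\infty)\big)}{\Phi_k(0)}\bigg]
 &=\frac{\pi\cdot M^k\mathbf1}{\bar b(t)},\label{eq:I}\\
 \EE\bigg[e^{D_{k+1}(\sigma)}\frac{\Phi_{k+1}(\sigma)}{\Phi_{k+1}(0)}
 \,\bigg|\,X_k,T_k\bigg]&=\frac{\Phi_k(\sigma)}{\Phi_k(0)}.\label{eq:II}
\end{align}
Moreover $T_k\to-\infty$ in probability.
\end{lemma}

\begin{proof}
Multiply the transition probabilities and use $b_i=S_iF_i$. The probability of a
path with groups $i_0,\dots,i_k$ and times $t_j=t-a_1-\dots-a_j$ is
\begin{equation}\label{eq:path}
 \frac{\pi_{i_0}}{\bar b(t)}\,F_{i_k}(t_k)\prod_{j=0}^kS_{i_j}(t_j)
 \prod_{j=1}^k\tau_{i_{j-1}i_j}(\dd a_j).
\end{equation}
The variable in \eqref{eq:I} is the inverse of
$F_{i_k}(t_k)\prod_jS_{i_j}(t_j)$. Integrating over all paths gives
\eqref{eq:I}.

Next, $S_{X_{k+1}}(T_{k+1}-\sigma)=e^{D_{k+1}(\sigma)}S_{X_{k+1}}(T_{k+1})$. The
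variable in \eqref{eq:II} is therefore
$b_{X_{k+1}}(T_{k+1}-\sigma)/b_{X_{k+1}}(T_{k+1})$. Given $(X_k,T_k)=(i,s)$, its
mean is $\sum_j(b_j*\tau_{ij})(s-\sigma)/F_i(s)=F_i(s-\sigma)/F_i(s)$.

Finally, the $F_i$ are bounded. By \eqref{eq:path} and \eqref{eq:kappa},
$\PP(T_k\ge t-L)\le Ce^{2rL}\kappa^k$, where $C$ does not depend on $k$.
\end{proof}

\subsection{A closed system of inequalities}

Consider families $d=(d_k)_{k\ge0}$ in which each $d_k$ is a bounded,
nonnegative and nondecreasing function on $[0,\infty)$. For $c>0$ define
\begin{equation}\label{eq:T}
 (\cT_cd)_k(\sigma)=cR^{-k}\int_0^\sigma
 \exp\Big(-ru+\sum_{j\le k}d_j(\infty)+\sum_{j>k}d_j(u)\Big)\,\dd u,
\end{equation}
which may be infinite. Inequalities between families are meant for all $k$ and
$\sigma$.

\begin{lemma}\label{lem:super}
Under the assumption of Theorem~\ref{thm:general}, the functions
$d_k=\EE D_k$ satisfy $d\ge\cT_{\bar b(t)}d$.
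\end{lemma}

\begin{proof}
On $(-\infty,t]$ the function $e^{-rs}F_i(s)$ lies between two positive
constants. So, for fixed $\sigma$, the variables
$\log(\Phi_k(\sigma)/\Phi_k(0))$ are bounded uniformly in $k$. They tend to
$-r\sigma$ in probability, since $T_k\to-\infty$. The variable $\log\Phi_k(0)$
is integrable, because $\Phi_k(0)$ is bounded and has an integrable inverse by
\eqref{eq:I}. We may thus define the geometric means
\[
 f_k(\sigma)=\exp\EE\log\Phi_k(\sigma),
\]
and $f_k(\sigma)/f_k(0)\to e^{-r\sigma}$ as $k\to\infty$.

Jensen's inequality applied to \eqref{eq:I} gives
\begin{equation}\label{eq:J1}
 f_k(0)\ge\bar b(t)R^{-k}\exp\Big(\sum_{j\le k}d_j(\infty)\Big).
\end{equation}
Its conditional version applied to \eqref{eq:II} gives
\begin{equation}\label{eq:J2}
 \frac{f_k(\sigma)}{f_k(0)}\ge
 e^{d_{k+1}(\sigma)}\frac{f_{k+1}(\sigma)}{f_{k+1}(0)} .
\end{equation}
Iterating \eqref{eq:J2}, we obtain
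$f_k(\sigma)\ge f_k(0)\exp(-r\sigma+\sum_{j>k}d_j(\sigma))$. Finally
\begin{equation}\label{eq:J3}
 d_k'(\sigma)=\EE\Phi_k(\sigma)\ge f_k(\sigma).
\end{equation}
Combining these bounds and integrating in $\sigma$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:solve}
If some family $d$ satisfies $d\ge\cT_cd$, then $c\le r\Lambda(R)$.
\end{lemma}

\begin{proof}
The map $\cT_c$ is order preserving. Its iterates started from $0$ increase and
stay below $d$. By monotone convergence, their limit $d^*\le d$ is a fixed
point. Let
\[
 g_k(u)=cR^{-k}\exp\Big(-ru+\sum_{j\le k}d^*_j(\infty)+\sum_{j>k}d^*_j(u)\Big),
 \qquad Y_k(u)=\int_u^\infty g_k(s)\,\dd s .
\]
Then $Y_k(u)=d_k^*(\infty)-d_k^*(u)$ is finite, and comparing two consecutive
indices shows that
\[
 g_k=R\,e^{-Y_{k+1}}g_{k+1}.
\]
Since $g_{k+1}=-Y_{k+1}'$ almost everywhere, we can integrate this relation over
$[0,\infty)$. The positive numbers $x_k=Y_k(0)=d^*_k(\infty)$ thus satisfy
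\[
 x_k=R(1-e^{-x_{k+1}}).
\]
Dropping the last sum in the definition of $g_k$ and integrating gives
$x_k\ge r^{-1}cR^{-k}\exp(\sum_{j\le k}x_j)$. Using
$Rx_j/x_{j-1}=x_j/(1-e^{-x_j})$, we can write this as
\[
 \frac cr\le R^kx_k\exp\Big(-\sum_{j\le k}x_j\Big)
 =(1-e^{-x_0})\prod_{j=0}^k\frac{x_j}{e^{x_j}-1}.
\]
Let $k\to\infty$ and compare with \eqref{eq:Lambda}.
\end{proof}

Theorem~\ref{thm:general} follows from Lemmas~\ref{lem:super}
and~\ref{lem:solve}.

\subsection{Sharpness and the case of equality}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The inequality has been proved. We show that it is attained, that it is
approached by kernels with densities, and that equality forces the stated form.

\step1 Take one group and $\tau=R_0\delta_{a_*}$, with $a_*=r^{-1}\log R_0$.
Then $y(t)=R_0(1-e^{-y(t-a_*)})$, so the sequence $x_k=y(t-ka_*)$ is admissible
in \eqref{eq:Lambda}. Moreover
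\[
 \frac{b(t)}{B(t)}=\frac{y(t)}{e^{y(t)}-1}\cdot\frac{F(t)}{y(t)}
 =\frac{x_0}{e^{x_0}-1}\cdot\frac{b(t-a_*)}{B(t-a_*)} .
\]
Since $b/B\to r$ at $-\infty$, iteration gives
\[
 b(t)=r(1-e^{-x_0})\prod_{k\ge0}\frac{x_k}{e^{x_k}-1}.
\]
As $t$ varies, $x_0$ covers $(0,x_*)$, where $x_*$ is the positive solution of
$x=R_0(1-e^{-x})$. An admissible sequence with $x_0\ge x_*$ stays at or above
$x_*$, so its product in \eqref{eq:Lambda} vanishes. Hence
$\max b=r\Lambda(R_0)$. In a model of the form given in the theorem, every
group follows this curve up to a common translation, by uniqueness. So equality
holds in such a model.

\step2 Let $\tau^\varepsilon$ be $R_0$ times the uniform law on an interval of
length $\varepsilon$, placed so that the growth rate is $r$. For small
$\varepsilon$ this is possible, and the interval contains $a_*$. Take
$\varphi=1$. The variance of $W^\varepsilon$ is
$\kappa_\varepsilon/(1-\kappa_\varepsilon)$, where
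$\kappa_\varepsilon=\int e^{-2ra}\tau^\varepsilon(\dd a)\to1/R_0$. Therefore
$W^\varepsilon$ is tight as $\varepsilon\to0$, and each limit point $W'$ has
mean $1$. The functions $B^\varepsilon$ are uniformly Lipschitz, so
$1-\EE\exp(-W'e^{rt})$ solves \eqref{eq:int} with kernel $R_0\delta_{a_*}$. By
Proposition~\ref{prop:tree}, $W'$ has the law of the variable $W$ of Step~1.
Now \eqref{eq:dual} gives $b^\varepsilon\to b$ pointwise. Together with the
upper bound, this shows that $\max b^\varepsilon\to r\Lambda(R_0)$.

\step3 Suppose that $c=\bar b(t)$ equals $r\Lambda(R_0)$. Take $R=R_0$, let $d$
be as in Lemma~\ref{lem:super}, and put
$\delta=d_0(\infty)-(\cT_cd)_0(\infty)\ge0$. The function $d_0$ enters
\eqref{eq:T} only through the factor $ce^{d_0(\infty)}$. So if we replace $d_0$
by $(\cT_cd)_0$, the new family $d^\circ$ satisfies
$\cT_{ce^\delta}d^\circ=\cT_cd\le d^\circ$. Lemma~\ref{lem:solve} forces
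$\delta=0$. It follows that \eqref{eq:J2} and \eqref{eq:J3} are equalities for
$k=0$ and almost every $\sigma$.

Equality in \eqref{eq:J3} means that $F_i(t-\sigma)$ does not depend on $i$. By
continuity, all groups share the same functions $F$ and $b$ on $(-\infty,t]$.
In particular $\varphi$ is constant. Equality in \eqref{eq:J2} then means that,
for almost every $\sigma$,
\[
 \frac{b(T_1-\sigma)}{b(T_1)}=\frac{F(t-\sigma)}{F(t)}\qquad\text{a.s.}
\]
Multiply by $e^{r\sigma}$ and let $\sigma\to\infty$ along a sequence. We get
$e^{-rT_1}b(T_1)=e^{-rt}F(t)$ almost surely. Since $e^{-rs}b(s)$ is strictly
decreasing, $T_1$ equals a constant $t-a_*$. By \eqref{eq:path}, every
$\tau_{ij}$ is concentrated at $a_*$. Finally $F(t)=b(t-a_*)\sum_jM_{ij}$ for
each $i$, so the row sums are equal.
\end{proof}

\begin{remark}\label{rem:nonrec}
The supremum in \eqref{eq:Lambda} is attained, by Step~1, so
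$\Lambda(R_0)<\max_xxe^{-x}=1/e$. The bound $\bar b\le r/e$, which holds in
every model, is optimal without reciprocity. To see this, take two groups with
$\tau_{11}=R_0\delta_{a_*}$, $\tau_{21}=L\delta_{a_*}$ and
$\tau_{12}=\tau_{22}=0$. At the time when $LB_1(t-a_*)=1$, we have
$b_2(t)=e^{-1}(b_1/B_1)(t-a_*)$. This tends to $r/e$ as $L\to\infty$, and
$\pi_2$ can be taken close to $1$.
\end{remark}

\section{The comparison principle}\label{sec:compare}

From now on there is one group, and $\varphi=1$. We use freely that convolutions
of integrable log-concave functions are log-concave \cite{SW}.

\subsection{Convolution and dispersion}

\begin{lemma}\label{lem:conv}
Let $h\colon\RR\to(0,\infty)$ be integrable and log-concave, and let
$H(t)=\int_{-\infty}^th$. Let $\tau$ and $\tilde\tau$ be nonzero kernels, with
$\tau$ log-concave. If $\tilde H\preceq H$ and $\tilde K\preceq K$, then
\[
 \tilde H*\tilde\tau\preceq H*\tau .
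\]
\end{lemma}

\begin{proof}
After dividing by constants, we may assume that $h$ and $\tau$ are the densities
of independent variables $X$ and $A$. The sum $Z=X+A$ has distribution function
$G=H*\tau$, and its density $g$ is positive and log-concave.

\step1 For $u\in(0,1)$, let $\xi(z,u)$ be the $u$-quantile of $X$ given $Z=z$.
The conditional density $h(x)\tau(z-x)/g(z)$ is positive on an interval. So the
quantile is unique, and $\alpha(z,u)=z-\xi(z,u)$ is the $(1-u)$-quantile of $A$
given $Z=z$. It lies in the interior of the support of $\tau$.

By log-concavity of $\tau$, the conditional law of $X$ increases with $z$ in the
likelihood ratio order. By log-concavity of $h$, so does that of $A$. Hence
$\xi$ and $\alpha$ are both nondecreasing in $z$. If $U$ is uniform and
independent of $Z$, the pair $(\xi(Z,U),\alpha(Z,U))$ has the law of $(X,A)$.

\step2 Write $\tilde H=H\circ\theta_1$ and $\tilde K=K\circ\theta_2$, and let
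$\vartheta_i(x)=\inf\{s:\theta_i(s)\ge x\}$, with $\inf\emptyset=+\infty$. We
have $\vartheta_i(x)\le s$ if and only if $x\le\theta_i(s)$. Therefore
$\vartheta_1(X)$ and $\vartheta_2(A)$ have the possibly defective distribution
functions $\tilde H$ and $\tilde K$. As these vanish at $-\infty$, neither
$\vartheta_1(\xi(z,u))$ nor $\vartheta_2(\alpha(z,u))$ equals $-\infty$. Set
\[
 \Gamma(z,u)=\vartheta_1(\xi(z,u))+\vartheta_2(\alpha(z,u)).
\]
Then $\tilde G=\tilde H*\tilde\tau$ is given by
$\tilde G(t)=\PP(\Gamma(Z,U)\le t)$.

The Lipschitz property of $\theta_i$ gives
$\vartheta_i(x-\varepsilon)\le\vartheta_i(x)-\varepsilon$ for $\varepsilon\ge0$.
Since $\xi$ and $\alpha$ are nondecreasing and add up to $z$, we deduce that
\[
 \Gamma(z-\varepsilon,u)\le\Gamma(z,u)-\varepsilon .
\]
Thus $\{z:\Gamma(z,u)\le t\}$ is a lower interval, and its right endpoint
$\zeta_u(t)\in[-\infty,\infty]$ satisfies
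$\zeta_u(t+\varepsilon)\le\zeta_u(t)+\varepsilon$.

\step3 The map $\Theta_\varepsilon(p)=G(G^{-1}(p)+\varepsilon)$ is concave on
$[0,1]$. Indeed, its derivative at $G(z)$ is $g(z+\varepsilon)/g(z)$, which is
nonincreasing in $z$. By Jensen's inequality,
\[
 \tilde G(t+\varepsilon)=\int_0^1G(\zeta_u(t+\varepsilon))\,\dd u
 \le\int_0^1\Theta_\varepsilon\big(G(\zeta_u(t))\big)\,\dd u
 \le\Theta_\varepsilon\big(\tilde G(t)\big).
\]
Since $0<\tilde G<1$, this says that the nondecreasing map
$G^{-1}\circ\tilde G\colon\RR\to\RR$ is $1$-Lipschitz.
\end{proof}

\subsection{Freezing the force of infection}

Assume that $\tau$ is log-concave, and write $f^\sharp(t)=\sup_{s\le t}f(s)$. We
modify the iteration \eqref{eq:iter} by never letting the force of infection
decrease. Starting from $\hat F_0(t)=re^{rt}$, define
\[
 \hat y_n(t)=\int_{-\infty}^t\hat F_n(s)\,\dd s,\qquad
 \hat b_n=\hat F_ne^{-\hat y_n},\qquad
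 \hat F_{n+1}=(\hat b_n*\tau)^\sharp .
\]
By induction, $\hat F_n$ is positive, nondecreasing, log-concave and at most
$re^{rt}$. Indeed, these properties make $\hat y_n$ convex, so $\hat b_n$ is a
log-concave probability density bounded by $re^{rt}$. Convolution with $\tau$
and the operation $\sharp$ preserve log-concavity and this bound.

\begin{lemma}\label{lem:freeze}
The functions $\hat F_n$, $\hat y_n$ and $\hat b_n$ converge pointwise to
functions $\hat F$, $\hat y$ and $\hat b=\hat Fe^{-\hat y}$, with
$\hat y'=\hat F$. There is $t_*\in\RR$ such that:
\begin{enumerate}
\item[(a)] on $(-\infty,t_*]$ we have $\hat F=F$ and $\hat b=b$;
\item[(b)] $\max\hat F=\max(\hat b*\tau)=F(t_*)$;
\item[(c)] $\hat b$ is log-concave. It is strictly increasing up to a point
 $\mu\le t_*$ and strictly decreasing afterwards.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=\int e^{-2ra}\tau(\dd a)<1$, and choose $L>0$ with
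$\kappa(1+1/L)<1$. Put
\[
 w(t)=\exp(2rt+Le^{rt}),\qquad\|f\|=\sup|f|/w .
\]
Since $w$ is increasing, $\|f^\sharp-g^\sharp\|\le\|f-g\|$. Since
$w(t-a)\le e^{-2ra}w(t)$, we have $\|f*\tau\|\le\kappa\|f\|$. Moreover
\[
 re^{rt}\int_{-\infty}^tw(s)\,\dd s
 \le e^{2rt}\int_{-\infty}^tre^{rs}\exp(Le^{rs})\,\dd s\le\frac{w(t)}L .
\]
The bound $|\hat b_n-\hat b_{n-1}|\le|\hat F_n-\hat F_{n-1}|
+re^{rt}|\hat y_n-\hat y_{n-1}|$ now yields
\[
 \|\hat F_{n+1}-\hat F_n\|\le\kappa(1+1/L)\,\|\hat F_n-\hat F_{n-1}\| .
\]
Also $\|\hat F_1-\hat F_0\|\le\kappa r$, because
$\hat F_0=(\hat F_0*\tau)^\sharp$ and $|\hat b_0-\hat F_0|\le re^{2rt}$. The
three sequences therefore converge. The limit satisfies
$\hat F=(\hat b*\tau)^\sharp$ and $\hat F(t)=re^{rt}+O(e^{2rt})$ at $-\infty$.
The functions $\hat F$ and $\hat b$ are positive and log-concave.

The function $\hat b*\tau$ is positive, log-concave and integrable. Let $t_*$ be
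the first point at which it attains its maximum. On $(-\infty,t_*]$ it is
strictly increasing, so $\hat F=\hat b*\tau$ there. Thus $1-e^{-\hat y}$ solves
\eqref{eq:int} on this half-line, and Proposition~\ref{prop:tree} gives (a) and
(b). Finally $\log\hat b=\log\hat F-\hat y$ is strictly concave before $t_*$,
where $\hat F$ is strictly increasing. It is strictly decreasing after $t_*$,
where $\hat F$ is constant. This proves (c).
\end{proof}

\subsection{Induction on generations}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $\tilde y^{(n)}$ be the iterates \eqref{eq:iter} for $\tilde\tau$. We claim
that $\tilde y^{(n)}\preceq\hat y_n$ for all $n$. For $n=0$ this holds with
$\theta(t)=\tilde rt/r$, since $\tilde r\le r$.

If it holds for $n$, then $1-e^{-\tilde y^{(n)}}\preceq1-e^{-\hat y_n}$, and the
right-hand side has the log-concave derivative $\hat b_n$. By
Lemma~\ref{lem:conv},
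\[
 \tilde y^{(n+1)}\preceq G,\qquad\text{where }G=(1-e^{-\hat y_n})*\tau .
\]
The function $G$ equals $\hat y_{n+1}$ up to the first maximum of
$G'=\hat b_n*\tau$. After that point $\hat y_{n+1}$ is affine with slope
$\max G'$. Hence $G\preceq\hat y_{n+1}$, and the claim follows by transitivity.

The functions $\hat y_n$ and $\hat y$ are increasing homeomorphisms from $\RR$
onto $(0,\infty)$. By Proposition~\ref{prop:tree} and Lemma~\ref{lem:freeze},
the $1$-Lipschitz maps $\hat y_n^{-1}\circ\tilde y^{(n)}$ converge pointwise to
$\theta=\hat y^{-1}\circ\tilde y$. Therefore
\begin{equation}\label{eq:main}
 \tilde y=\hat y\circ\theta\preceq\hat y .
\end{equation}
Differentiating gives $\tilde F\le\hat F\circ\theta$ and
$\tilde b\le\hat b\circ\theta$. By Lemma~\ref{lem:freeze}, we conclude that
$\tilde F\le F(t_*)$ and $\tilde b\le b(\mu)$.
\end{proof}

\section{Infectious periods and peak prevalence}\label{sec:prev}

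All kernels in this section have mass $R_0$, so comparing prevalences amounts to
comparing forces of infection. The identity
$\int e^{-sa}\tau(\dd a)=s\int_0^\infty e^{-sa}K(a)\,\dd a$ shows that
$\tilde K\le K$ implies $\tilde r\le r$. To apply Theorem~\ref{thm:compare} with
a log-concave $\tau$, it is thus enough to find a nondecreasing $1$-Lipschitz
map $\theta$ that vanishes on $(-\infty,0]$ and satisfies
$\tilde K=K\circ\theta$.

We use one outside fact, due to van Zwet \cite{vZ}. If $\tilde Q$ and $Q$ are
the quantile functions of gamma laws with shapes $k<l$ respectively, then
$\tilde Q\circ Q^{-1}$ is convex. The verifications of the order $\preceq$ below
are standard computations in reliability theory; see \cite{SS}.

\begin{proof}[Proof of Corollary~\ref{cor:prev}]
For (b), take $\tau=R_0\mathbf1_{[0,1]}$. Any kernel $\tilde\tau$ in the class
is bounded by $R_0$, and $\theta=\tilde K/R_0$ has the required properties.

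In (a) and (c) there is no latent period. Let $P$ and $\tilde P$ be the survival
functions of two infectious periods, so that $\tau=R_0P$ and
$\tilde\tau=R_0\tilde P$. Define $\theta=K^{-1}\circ\tilde K$ on $[0,\infty)$.
Its derivative is $\tilde P(a)/P(\theta(a))$, and we must show that this is at
most $1$.

For (c), let $P$ be log-concave and $\tilde P(a)=e^{-a}$. Then
$P(x+s)\le P(x)P(s)$ for $x,s\ge0$. By the definition of $\theta$,
\[
 \tilde P(a)=\int_a^\infty\tilde P(s)\,\dd s
 =\int_{\theta(a)}^\infty P(s)\,\dd s\le P(\theta(a)).
\]
So the peak for $P$ is at least the peak for the exponential law. In the latter
case the prevalence is $1-e^{-\tilde y}-\tilde y/R_0$, whose maximum is the
classical value $1-(1+\log R_0)/R_0$.

For (a), let $\tilde P$ and $P$ belong to the gamma laws of mean $1$ with shapes
$1\le k<l$. Both survival functions are log-concave. We first prove the weak
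inequality and then the strict one.

\step1 A change of variables gives
\[
 \tilde K(\tilde Q(p))-K(Q(p))
 =R_0\int_0^p(1-u)\big(\tilde Q'(u)-Q'(u)\big)\,\dd u .
\]
By van Zwet's theorem $\tilde Q'/Q'$ is nondecreasing, so the integrand changes
sign at most once, from negative to positive. The integral vanishes at $p=1$,
because the means are equal. It is therefore nonpositive for all $p$, which
means that $\theta(\tilde Q(p))\le Q(p)$. Hence
$P(\theta(\tilde Q(p)))\ge1-p=\tilde P(\tilde Q(p))$, and $\theta'\le1$.
Theorem~\ref{thm:compare} applies, and \eqref{eq:main} holds.

\step2 Let $\hat B=1-e^{-\hat y}$, built from $\tau$ as in
Lemma~\ref{lem:freeze}. By \eqref{eq:main}, $\tilde B\preceq\hat B$. As
$\tilde\tau$ is itself log-concave, we may use it as both kernels in
Lemma~\ref{lem:conv}. This gives
$\tilde y=\tilde B*\tilde\tau\preceq\hat B*\tilde\tau$. Consequently
\[
 \max\tilde F\le(\hat b*\tilde\tau)(t),
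\]
where $t$ is a maximum point of $\hat b*\tilde\tau$.

The map $\theta$ is a homeomorphism of $[0,\infty)$. Write
$\theta^{-1}(x)=x+\ell(x)$. The function $\ell$ is continuous and nondecreasing,
with $\ell(0)=0$, and it is not constant because $\tilde K\ne K$. Substituting
$x=\theta(a)$, we get
\[
 (\hat b*\tilde\tau)(t)=\int_0^\infty\hat b\big(t-x-\ell(x)\big)\,\tau(x)\,\dd x .
\]
Recall that $\mu$ is the mode of $\hat b$. Choose $x_0\ge0$ with
$x_0+\ell(x_0)=\max(t-\mu,0)$, and put $t'=t-\ell(x_0)$. Then
\[
 t-x-\ell(x)\ge t'-x\ge\mu\quad\text{for }0\le x<x_0,\qquad
 t-x-\ell(x)\le t'-x\le\mu\quad\text{for }x>x_0 .
\]
By Lemma~\ref{lem:freeze}(c), we have $\hat b(t-x-\ell(x))\le\hat b(t'-x)$ in
both cases. The inequality is strict on the nonempty open set where
$\ell(x)\ne\ell(x_0)$. Since $\tau>0$ on $(0,\infty)$,
Lemma~\ref{lem:freeze}(b) gives
\[
 \max\tilde F\le(\hat b*\tilde\tau)(t)<(\hat b*\tau)(t')\le F(t_*)\le\max F .
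 \qedhere
\]
\end{proof}

\end{document}
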